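# The sample complexity of efficiently learning spherical Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We learn a mixture of $k$ Gaussians in $\mathbb R^d$ with a common spherical covariance, with no assumption on the means or weights. In high dimension our algorithm uses $O(k^2d/(\varepsilon^2\log^2k))$ samples for total variation error $\varepsilon$, and $O(k^2d/(\varepsilon^4\log^2(k/\varepsilon)))$ samples for Hellinger error $\varepsilon$. It outputs a $k$-component mixture in time $\mathrm{poly}(d)\,(k/\varepsilon)^{O(k^2)}$. The first bound improves the bound $O(k^9d\log^2d/\varepsilon^4)$ of Acharya, Jafarpour, Orlitsky and Suresh, and is statistically optimal for fixed $k$. If a rank-one spike cannot be detected efficiently well below the spectral threshold, then both bounds are optimal, up to absolute constants, among polynomial-time density estimators.

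## 1. Introduction

Let $\mathcal G(k,d)$ be the class of distributions
$$P=\sum_{j=1}^k w_j\,N(\mu_j,\sigma^2I_d),$$
where the weights, the means and $\sigma$ are unknown and unrestricted. We estimate $P$ from independent samples, in total variation $\mathrm{TV}=\frac12\int|p-\hat p|$ or in Hellinger distance $H=(\int(\sqrt p-\sqrt{\hat p})^2)^{1/2}$. A learner must succeed with probability $2/3$. It is *proper* if its output lies in $\mathcal G(k,d)$. We count real arithmetic operations and treat Gaussian sampling, exponentials and singular value decompositions as polynomial-time primitives.

### Previous results

Without a time limit, $\tilde\Theta(kd/\varepsilon^2)$ samples are necessary and sufficient in total variation [1, 2]. For efficient algorithms, the best results I know are these.

- Acharya, Jafarpour, Orlitsky and Suresh [1] learn $\mathcal G(k,d)$ properly in total variation from $O(k^9d\log^2d/\varepsilon^4)$ samples, in time $\mathrm{poly}(d)(k/\varepsilon)^{O(k^2)}$. Their lower bound is $\Omega(kd/\varepsilon^2)$.
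- For $\sigma=1$ and means in a ball of fixed radius $R$, Doss, Wu, Yang and Zhou [3] showed that the Hellinger sample complexity is $\Theta_{k,R}(d/\varepsilon^2)$, and asked for an efficient estimator. He and Cheng [4] gave one. Its constant depends on $k$ and $R$, and the exponent of its running time is exponential in $k$.
- Do and Dao [5], improving on [6], allow arbitrary means and output a sampler using $\mathrm{poly}(d,k,1/\varepsilon)$ samples and time. Their result concerns the running time in $k$, not the sharp number of samples.

So for unrestricted means, the gap between $\varepsilon^{-2}$ and $\varepsilon^{-4}$ in [1] remained, and the correct dependence on $k$ was unknown.

### New results

Put $d_*=d+k+(\log k)^2\log(1/\varepsilon)$.

**Theorem 1.** *Let $k\ge2$ and $0<\varepsilon<1/2$. There are proper learners for $\mathcal G(k,d)$, running in time $\mathrm{poly}(d)(k/\varepsilon)^{O(k^2)}$, that achieve*

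*(a) $\mathrm{TV}\le\varepsilon$ from $O\!\Big(\dfrac{k^2d_*}{\varepsilon^2\log^2k}\Big)$ samples;*

*(b) $H\le\varepsilon$ from $O\!\Big(\dfrac{k^2d_*}{\varepsilon^4\log^2(k/\varepsilon)}\Big)$ samples.*

*All implied constants are absolute.*

For fixed $k$ and $d\ge\log(1/\varepsilon)$, part (a) matches the unconditional lower bound of [1].

The matching computational lower bounds rest on one standard detection problem. Write $\Phi=N(0,I_d)$ and $Q_v=\frac12N(rv,I_d)+\frac12N(-rv,I_d)$. In the *spike problem* we receive $n$ samples. They come either from $\Phi$ (the null) or from $(1-a)\Phi+aQ_v$, where $v$ is a uniformly random unit vector (the alternative). Put
$$\lambda=na^2r^4/d.$$
The top eigenvalue of the sample covariance detects the spike when $\lambda>1$. The *advantage* of a test is its acceptance probability under the alternative minus that under the null.

**Hypothesis S.** *There is an absolute $\lambda_0>0$ such that, for all fixed $a\in(0,1)$ and $r>0$, no polynomial-time test with $\lambda\le\lambda_0$ has advantage at least $1/5$ for infinitely many $d$.*

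This is a constant-factor form of the conjectured optimality of the spectral threshold in spiked matrix models; see [7, 8]. Proposition 7 proves its analogue for all polynomials of degree up to $3d/r^4$.

**Theorem 2.** *Assume Hypothesis S, and fix $k\ge3$ and $\varepsilon\le1/100$. Consider a learner for $\mathcal G(k,d)$ that runs in time polynomial in $d$ and outputs a density that can be evaluated in polynomial time. For all large $d$ it needs at least*
$$\frac{c\lambda_0\,k^2d}{\varepsilon^2\log^2k}\ \text{ samples for }\mathrm{TV}\le\varepsilon,\qquad \frac{c\lambda_0\,k^2d}{\varepsilon^4\log^2(k/\varepsilon)}\ \text{ samples for }H\le\varepsilon.$$
*Here $c>0$ is absolute, and $\sigma=1$ may be known.*

Under Hypothesis S, the statistical bound $\tilde O(kd/\varepsilon^2)$ therefore cannot be attained efficiently. Also, the He–Cheng rate extends to unbounded means in total variation but not in Hellinger distance, already for $k=3$.

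### Method and credit

Our approach resembles the transfer clustering method of Chakraborty and Nandy [9]. They project data onto a subspace learned from an independent sample, and they learn it *label first*. That is, they estimate cluster labels spectrally, which needs signal about $(d/n)^{1/4}$, and then average the observations against those labels, which gives accuracy $(d/n)^{1/2}$.

Without separation, labels cannot be recovered. We use soft labels instead: regularized posterior probabilities given the current projection. Averaging against them removes the first-order error of projecting the means. Principal component analysis (PCA) controls the second-order error, and PCA reweighted by the soft labels gains the logarithmic factors.

He and Cheng [4] split the error into the same two orders, using Hermite moments and bounded means. PCA for mixtures goes back to [10], and reweighted PCA to [11]. Enumerating candidates and then selecting one follows [1]. A $k^2d$ barrier is known for low-degree *clustering* [12].

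**Notation.** The symbols $C$, $c$ and $\lesssim$ involve only absolute constants. We write $\Pi_V$ and $\Pi_V^\perp$ for the projections onto $V$ and $V^\perp$, and $\phi$ for the standard Gaussian density. The component that generated a sample $X_i$ is $z_i$.

## 2. Two tools

**Fact 3 (selection).** *Let the distance be $\mathrm{TV}$ or $H$. Suppose we are given $M$ densities that can be evaluated and sampled, and $C\varepsilon^{-2}\log(2M)$ samples from $P$. Using $\mathrm{poly}(M,1/\varepsilon)$ evaluations, draws and operations, one can select a density whose distance to $P$ is, with probability $0.99$, at most $\varepsilon/2$ plus $C$ times the smallest distance in the list.*

For TV this is the Scheffé tournament [13, 1]. For $H$ it is the $\rho$-estimator on a finite model [14].

The next lemma needs neither an eigengap nor a bound on the means.

**Lemma 4 (weighted PCA).** *Let $Y_i\sim N(m_i,I)$ be independent vectors in a space of dimension at most $d$, where the $m_i$ span at most $k$ dimensions. Let $h_i\in[0,1]$ be fixed and let $s\ge d+k$. Let $F$ be the span of the top $k$ right singular vectors of the matrix with rows $\sqrt{h_i}\,Y_i$. With probability at least $1-3e^{-s}$, every unit vector $v\perp F$ satisfies*
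$$\sum_ih_i\langle m_i,v\rangle^2\lesssim\Big(s\sum_ih_i^2\Big)^{1/2}+s.$$

*Proof.* Write the matrix as $A+Z$, where $A$ has rows $\sqrt{h_i}\,m_i$. Let $\Pi$ project onto the column space of $A$, and put $\zeta=\|Z^\top Z-(\sum_i h_i)I\|$.

Since $A$ has rank at most $k$, Weyl's inequality gives $|(A+Z)v|\le\|Z\|$ for unit $v\perp F$. Also
$$|(A+Z)v|^2=|Av+\Pi Zv|^2+|Zv|^2-|\Pi Zv|^2.$$
Since $\|Z\|^2-|Zv|^2\le2\zeta$, we get $|Av+\Pi Zv|^2\le2\zeta+\|\Pi Z\|^2$. Hence
$$|Av|^2\le4\zeta+4\|\Pi Z\|^2.$$

For a fixed unit $v$, the variable $|Zv|^2$ is a weighted chi-square. By [15, Lemma 1], it is within $2(t\sum h_i^2)^{1/2}+2t$ of $\sum h_i$ with probability at least $1-2e^{-t}$. Take $t=4s$ and a union bound over a $1/4$-net of size at most $9^d$. This gives $\zeta\lesssim(s\sum h_i^2)^{1/2}+s$ with probability at least $1-2e^{-s}$.

Finally, $\Pi\,\mathrm{diag}(\sqrt{h_i})$ has rank at most $k$ and norm at most $1$. So $\|\Pi Z\|$ is dominated by the norm of a $k\times d$ standard Gaussian matrix. That norm is $O(\sqrt s)$ with probability at least $1-e^{-s}$. ∎

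## 3. The algorithm

Theorem 1 will follow from this proposition.

**Proposition 5.** *Let $\sigma=1$ and $k\ge2$. Let $\Lambda\ge\frac12\log k$ be a positive integer, and let $\theta>0$ satisfy $k\theta\le\Lambda\le1/\theta$. From $O((d+k+\log(1/\theta))/\theta^2)$ samples, in time $\mathrm{poly}(d)(k/\theta)^{O(k^2)}$, one can compute a list of mixtures in $\mathcal G(k,d)$. With probability $0.9$, the list contains a $\hat P$ with*
$$\mathrm{TV}(P,\hat P)\lesssim\frac{k\theta}\Lambda+\Lambda^3e^{\Lambda/2}\sqrt k\,\theta,\qquad H^2(P,\hat P)\lesssim\frac{k\theta}\Lambda+\Lambda^6e^\Lambda k\theta^2.$$

### Parameters

Choose a large constant $C_1$, and then a much larger constant $C_0$. Put
$$s=C_0\big(d+k+\log(1/\theta)\big),\qquad n=\lceil s/\theta^2\rceil,\qquad \tau=C_1\log(2k)/n,$$
$$\eta=\theta/\Lambda^2,\qquad\delta=\big(\theta/(10k)\big)^6,\qquad\rho=\sqrt d+\sqrt{2\log(200n)}.$$
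Then
$$\rho^2\lesssim s,\qquad k\tau\le\tfrac12\theta^2\min(\Lambda,k),\qquad k\eta\le1.\tag{1}$$
Let $T=\{j:w_j\ge\tau\}$. The components outside $T$ have total weight at most $k\tau\le k\theta/\Lambda$.

### Soft labels

For a subspace $V$ and $j,l\in T$, define
$$u_j=\Pi_V^\perp\mu_j,\qquad\phi_j(x)=\phi(x-\Pi_V\mu_j),\qquad\omega_j=\max(w_j,\eta),$$
$$q=\sum_{j\in T}\omega_j\phi_j,\qquad\pi_j=\frac{\omega_j\phi_j}q,\qquad K_{jl}=\int\pi_j\pi_l\,q.$$
These objects always refer to the current $V$. Raising the small weights to $\eta$ limits the influence of rare components.

The vector $\pi(x)$ depends only on $\Pi_Vx$. The measure $q$ has mass at most $2$. It is the product of a measure on $V$ and the standard Gaussian on $V^\perp$. For any function $f$ of $\Pi_Vx$ and any $l\in T$,
$$\mathbb E\big[f(X)\mathbf 1_{z=l}\big]=\frac{w_l}{\omega_l}\int f\pi_l\,q.\tag{2}$$
In particular, $\mathbb E[f(X)\mathbf 1_{z\in T}]\le\int fq$ when $f\ge0$.

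### Guessing

To *guess* means to branch over all options. All branches use the same batches of samples.

The algorithm guesses $T$ and weights $\tilde w_j\in\delta\mathbb Z\cap(0,2]$ for $j\in T$. It also draws a *reference batch* of $n$ samples, used only as follows. To guess a coordinate $\langle\mu_j,e\rangle$ along a unit vector $e$, it tries all points of $\delta\mathbb Z$ within distance $2$ of some $\langle X_i,e\rangle$ in the reference batch. It abandons the branch if there are more than $Ck(\log n)/\delta$ such points.

The algorithm maintains an orthonormal basis of a growing subspace $V$. Whenever it adds a basis vector $e$, it guesses $\langle\mu_j,e\rangle$ for every $j\in T$. Substituting the guessed weights and coordinates in the definition of $\pi$ gives computable soft labels $\tilde\pi$. These also depend only on $\Pi_Vx$.

### Steps

1. **PCA.** Draw $n$ samples. Greedily choose a maximal subset with pairwise distances above $2\rho$, and stop if it has more than $k$ points. Let $V$ be spanned by this subset and the top $k$ right singular vectors of the data matrix.

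2. **Reweighted PCA.** Guess disjoint nonempty sets $J_1,\dots,J_t\subseteq T$ with $0\le t<\Lambda$. For each of these sets $J$ in turn, run the following round on $n'=\lceil n/\Lambda\rceil$ fresh samples.
   - For each $j\in J$, let $F_j\subseteq V^\perp$ be the top $k$ right singular space of the matrix with rows $\tilde\pi_j(X_i)^{1/2}\,\Pi_V^\perp X_i$.
   - Guess the coordinates of $\mu_j$ in an orthonormal basis of $F_j$. This gives a vector $\hat u_j\in F_j$.
   - Add all the $\hat u_j$, $j\in J$, to $V$, and call these indices *treated*.

3. **Soft-label averages.** Draw $n$ fresh samples and discard those with $|\Pi_V^\perp X_i|>4\rho$. Let $W$ be spanned by $V$ and the rows of
$$\Gamma=\frac1n\sum_{i\text{ kept}}\tilde\pi(X_i)\,(\Pi_V^\perp X_i)^\top.$$

4. **Output.** Extend the basis to $W$ and guess the new coordinates. List the mixture whose means are the guessed $\Pi_W\mu_j$ and whose weights are proportional to $\tilde w_j$.

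The algorithm uses at most $5n$ samples. Since $\dim W\le4k$, a branch guesses at most $5k^2$ coordinates. Using $(\log n)^m\le m!\,n$, the number of branches is at most
$$\big(Ck(\log n)/\delta\big)^{O(k^2)}\le n\,(k/\theta)^{O(k^2)}.\tag{3}$$
Each branch takes time $\mathrm{poly}(n)$.

## 4. Proof of Proposition 5

### 4.1 The correct branch

Call $j\in T$ *visible* in $V$ if $w_j\ge\eta$ and $K_{jj}>\Lambda^5w_j^2$.

The *correct branch* uses the true $T$, rounds the true weights up to $\delta\mathbb Z$, and rounds the true coordinates to $\delta\mathbb Z$. In Step 2 it looks at the set $J$ of visible untreated indices. If $|J|>k/\Lambda$, it runs a round on $J$. Otherwise it moves to Step 3. There are thus fewer than $\Lambda$ rounds.

These choices depend only on $P$ and on the batches already used in Steps 1–3. They are independent of later batches and of the reference batch.

Fix one of the at most $5k^2$ pairs $(j,e)$ that arise. With probability at least $1-e^{-n\tau/2}$, some reference sample from component $j$ has $|\langle X_i-\mu_j,e\rangle|\le1$. Moreover, a Gaussian union bound shows that all the numbers $|\langle X_i-\mu_{z_i},e\rangle|$, over these $e$ and the reference batch, are $O(\sqrt{\log n})$ with probability $0.995$. So with probability $0.99$, every correct guess is offered and no list of options is too long.

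From now on we follow the correct branch. Use tildes for guessed quantities. Since $\|\phi(\cdot-x)-\phi(\cdot-y)\|_1\le|x-y|$, we have
$$\sum_j\|\tilde\omega_j\tilde\phi_j-\omega_j\phi_j\|_1\le5k\delta.$$
Also $q|\tilde\pi_j-\pi_j|\le|\tilde\omega_j\tilde\phi_j-\omega_j\phi_j|+\tilde\pi_j|\tilde q-q|$. By (2), at every stage,
$$\mathbb E\big[\|\tilde\pi(X)-\pi(X)\|_1\mathbf 1_{z\in T}\big]\le10k\delta.\tag{4}$$

### 4.2 Step 1

Each of the following events has probability at least $0.99$:

- All noise vectors $X_i-\mu_{z_i}$ in Steps 1 and 3 have norm at most $\rho$.
- Every $j\in T$ contributes at least $nw_j/2$ samples to Step 1 (by Chernoff's bound).
- Lemma 4 holds in Step 1 with $h_i=1$.

On these events, the greedy subset contains at most one point from each component. Every $\mu_j$ with $j\in T$ is within $3\rho$ of a point of the subset. The bound in Lemma 4 is $\sqrt{sn}+s\lesssim n\theta$. Since $V$ only grows, at all later times
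$$|u_j|\le3\rho\quad(j\in T),\qquad\sum_{j\in T}w_ju_ju_j^\top\preceq C\theta I.\tag{5}$$
The matrix in (5) has rank at most $k$. Taking its trace and its squared Frobenius norm,
$$\sum_{j\in T}w_j|u_j|^2\lesssim k\theta,\qquad\sum_{j,l\in T}w_jw_l\langle u_j,u_l\rangle^2\lesssim k\theta^2.\tag{6}$$

### 4.3 Step 2

We show that, with probability $0.99$, every treated index satisfies
$$w_j|u_j|^2\lesssim\theta/\Lambda\tag{7}$$
from the end of its round onward.

Condition on the earlier batches. Let $j$ be treated in the current round and put $h_i=\tilde\pi_j(X_i)$. Visibility gives $\omega_j=w_j$ and $K_{jj}\ge\Lambda^5\eta^2=\Lambda\theta^2$. Hence $n'K_{jj}\ge s$. By (1), (2) and (4),
$$\mathbb E[h_i\mathbf 1_{z_i=j}]\ge K_{jj}-10k\delta\ge K_{jj}/2,\qquad\mathbb Eh_i^2\le2K_{jj}+20k\delta+k\tau\le3K_{jj}.$$
By Chernoff's bound, with probability at least $1-2e^{-cs}$,
$$\sum_{i:z_i=j}h_i\ge n'K_{jj}/4,\qquad\sum_ih_i^2\le6n'K_{jj}.$$

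Now condition on all $z_i$ and $\Pi_VX_i$. The $h_i$ are then fixed, and the $\Pi_V^\perp X_i$ are independent $N(u_{z_i},I)$ vectors in $V^\perp$. Apply Lemma 4 with $v$ in the direction of $u_j-\Pi_{F_j}u_j$. This gives
$$\operatorname{dist}(u_j,F_j)^2\lesssim\Big(\frac s{n'K_{jj}}\Big)^{1/2}\le\frac\theta{\Lambda^2w_j}.$$
Since $|\hat u_j-\Pi_{F_j}u_j|\le\sqrt k\,\delta$, adding $\hat u_j$ to $V$ gives (7). At most $k$ indices are ever treated, so the total failure probability is at most $5ke^{-cs}\le0.01$.

### 4.4 Step 3

From here on, $V$ is the subspace at the end of Step 2. Put
$$a_j=\Pi_Wu_j,\qquad b_j=u_j-a_j,\qquad\bar b_j=(w_j/\omega_j)\,b_j.$$
All these vectors lie in $V^\perp$, and $\Pi_W\mu_j=\Pi_V\mu_j+a_j$.

**Lemma 6.** *Outside an additional event of probability $0.03$,*
$$D:=\sum_{j,l\in T}K_{jl}\langle\bar b_j,\bar b_l\rangle\lesssim\Lambda k\theta^2.$$

*Proof.* Condition on Steps 1 and 2. Let $U$ have rows $(w_j/\omega_j)u_j$, and let $B=U\Pi_W^\perp$, whose rows are the $\bar b_j$. Then $D=\langle B,KB\rangle$. By (5),
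$$|\bar b_j|^2\lesssim\theta w_j/\omega_j^2\le\theta/\eta=\Lambda^2.\tag{8}$$

On the events of §4.2, no sample with $z_i\in T$ is discarded. Hence $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$, where
$$\Gamma_1=\frac1n\sum_{i:z_i\in T}\pi(X_i)(\Pi_V^\perp X_i)^\top,\qquad\Gamma_2=\frac1n\sum_{i:z_i\in T}(\tilde\pi-\pi)(X_i)(\Pi_V^\perp X_i)^\top,$$
and $\Gamma_3$ collects the kept samples with $z_i\notin T$.

*First term.* By (2), $\mathbb E\Gamma_1=KU$. The vector $\pi(X)$ lies in the range of $K$ almost surely. So $\Gamma_1=KU+K^{1/2}\Xi$, where $\Xi=K^{-1/2}(\Gamma_1-KU)$ and the inverse is taken on the range of $K$.

By (2), $\mathbb E[|K^{-1/2}\pi(X)|^2\mathbf 1_{z\in T}]\le\operatorname{rank}K\le k$. Given $\Pi_VX$ and $z\in T$, the mean of $|\Pi_V^\perp X|^2$ is at most $d+9\rho^2$. Therefore
$$\mathbb E\|\Xi\|_F^2\le k(d+9\rho^2)/n\lesssim k\theta^2.$$

*Second term.* Split $\Pi_V^\perp X_i$ into $u_{z_i}$ and centred noise independent of $(z_i,\Pi_VX_i)$. Then (4), (6) and Cauchy–Schwarz give
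$$\mathbb E\|\Gamma_2\|_F\lesssim\sqrt{k\delta}\,\big(\sqrt{k\theta}+\sqrt{d/n}\big)\lesssim k\sqrt\delta.$$

*Third term.* The expected number of samples with $z_i\notin T$ is at most $nk\tau$.

By Markov's inequality, with probability $0.97$ these three quantities are all at most $100$ times their expectations. Since $\tilde\pi$ is a probability vector, (8) then gives
$$|\langle B,\Gamma_2\rangle|\lesssim\Lambda k^{3/2}\sqrt\delta\le\theta^2,\qquad|\langle B,\Gamma_3\rangle|\lesssim\Lambda k\tau\rho\lesssim\Lambda k\theta^2\,\frac{\log(2k)}{\sqrt s}\lesssim\Lambda k\theta^2.$$

The rows of $\Gamma$ lie in $W$ and those of $B$ lie in $W^\perp$, so $\langle B,\Gamma\rangle=0$. Expanding this identity,
$$D\le\sqrt D\,\|\Xi\|_F+C\Lambda k\theta^2.$$
The lemma follows. ∎

The failure probabilities so far add up to less than $0.1$. The rest of the proof is deterministic.

### 4.5 Projecting the means onto $W$

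Let $P_W=\sum_jw_jN(\Pi_W\mu_j,I)$, with density $p_W$. We show that $p-p_W=e_1+e_2$ with
$$\|e_1\|_1\lesssim\frac{k\theta}\Lambda,\qquad\int\frac{e_2^2}q\lesssim\beta:=\Lambda^5e^\Lambda k\theta^2.\tag{9}$$

For $y\in V^\perp$ put $R_y(x)=e^{\langle y,x\rangle-|y|^2/2}-1-\langle y,x\rangle$. For a standard Gaussian $x$,
$$\mathbb E|R_y|\le\min(|y|^2,\,2+|y|),\qquad\mathbb ER_yR_{y'}=e^{\langle y,y'\rangle}-1-\langle y,y'\rangle.\tag{10}$$
The bound $|y|^2$ is Taylor's formula for $\phi(\cdot-y)$ in $L^1$, using $\|\partial_y^2\phi\|_1\le2|y|^2$. The other two statements are direct computations. For $j\in T$,
$$\phi(x-\mu_j)-\phi(x-\Pi_W\mu_j)=\phi_j(x)\big(\langle b_j,x\rangle+R_{u_j}(x)-R_{a_j}(x)\big).\tag{11}$$

Let $A\subseteq T$ consist of the indices that are treated, are visible in $V$, or have $w_j<\eta$. Every $j\in T\setminus A$ satisfies
$$\omega_j=w_j,\qquad K_{jj}\le\Lambda^5w_j^2.\tag{12}$$
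Split $T\setminus A$ into the *near* indices, with $|u_j|^2\le\Lambda$, and the remaining *far* indices. By (6), $\sum_{\rm far}w_j\lesssim k\theta/\Lambda$.

Define
$$e_1=\sum_{j\notin T\text{ or far}}w_j\big(\phi(\cdot-\mu_j)-\phi(\cdot-\Pi_W\mu_j)\big)+\sum_{j\in A}w_j\phi_j\,(R_{u_j}-R_{a_j}).$$
The first sum has $L^1$ norm $O(k\theta/\Lambda)$. By (10) and $|a_j|\le|u_j|$, the second has $L^1$ norm at most $2\sum_{j\in A}w_j\min(|u_j|^2,2+|u_j|)$. There are three kinds of term.

- A treated index contributes $O(\theta/\Lambda)$, by (7).
- A visible untreated index contributes $O(\theta)$, by (5). There are at most $k/\Lambda$ of these, by the stopping rule.
- An index with $w_j<\eta$ contributes $O(\eta+\sqrt{\eta\theta})=O(\theta/\Lambda)$, by (5).

This proves the first half of (9).

By (11) and the identity $w_j\phi_jb_j=q\pi_j\bar b_j$, the remainder $e_2=p-p_W-e_1$ satisfies
$$\frac{e_2}q=\sum_{j\in T}\pi_j\langle\bar b_j,x\rangle-\sum_{\rm far}\pi_j\langle b_j,x\rangle+\sum_{\rm near}\pi_jR_{u_j}-\sum_{\rm near}\pi_jR_{a_j}.$$
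We bound the squared $L^2(q)$ norm of each sum, using the product structure of $q$.

For the first sum it equals $D$, which Lemma 6 bounds.

For the second it equals $\int|\sum_{\rm far}\pi_jb_j|^2q$. Projecting (5) gives $\sum w_jb_jb_j^\top\preceq C\theta I$. So $|\sum_{\rm far}\pi_jb_j|^2\lesssim\theta\sum_{\rm far}\pi_j^2/w_j$ pointwise. By (12), the integral is at most
$$C\theta\Lambda^5\sum_{\rm far}w_j\lesssim\Lambda^4k\theta^2.$$

For the third, (12) and Cauchy–Schwarz give $0\le K_{jl}\le\Lambda^5w_jw_l$. By (10) and (6), the squared norm is
$$\sum_{j,l\text{ near}}K_{jl}\big(e^{\langle u_j,u_l\rangle}-1-\langle u_j,u_l\rangle\big)\le\Lambda^5e^\Lambda\sum_{j,l\in T}w_jw_l\langle u_j,u_l\rangle^2\lesssim\beta.$$

The fourth is bounded in the same way, because (5) and (6) also hold for the projections $a_j$. This proves (9).

### 4.6 From (9) to the two distances

Cauchy–Schwarz gives $\mathrm{TV}(P,P_W)\lesssim k\theta/\Lambda+\sqrt\beta$.

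For the Hellinger distance, let $S=\{p<q/4\}$. We have
$$(\sqrt p-\sqrt{p_W})^2\le\min\big(|p-p_W|,\ (p-p_W)^2/p\big).$$
Considering which of $|e_1|$ and $|e_2|$ is larger, we get pointwise
$$(\sqrt p-\sqrt{p_W})^2\le2|e_1|+16e_2^2/q+2|e_2|\mathbf 1_S.$$

Define $P_V$ like $P_W$. By convexity, $H^2(P,P_V)\le\frac14\sum_{j\in T}w_j|u_j|^2+2k\tau\lesssim k\theta$. Also $\|p_V-q\|_1\le k\tau+k\eta\lesssim k\theta$. Hence
$$\int_Sq\le4\int(\sqrt p-\sqrt q)^2\lesssim k\theta.$$
By Cauchy–Schwarz, $\int_S|e_2|\lesssim\sqrt{k\theta\beta}\le k\theta/\Lambda+\Lambda\beta$. Therefore $H^2(P,P_W)\lesssim k\theta/\Lambda+\Lambda\beta$.

Finally, the mixture $\hat P$ listed by the correct branch satisfies
$$H^2(\hat P,P_W)\le\|\hat p-p_W\|_1\lesssim k\tau+k\delta\lesssim k\theta/\Lambda.$$
The triangle inequality completes the proof of Proposition 5. ∎

## 5. Proof of Theorem 1

First suppose $\sigma=1$. Let $\kappa>0$ be a small absolute constant.

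For (a), take $\Lambda=\lceil\frac12\log k\rceil$ and $\theta=\kappa\varepsilon\Lambda/k$. Then $\Lambda^3e^{\Lambda/2}\sqrt k\lesssim k/\Lambda$. So the list contains a mixture with $\mathrm{TV}\lesssim k\theta/\Lambda=\kappa\varepsilon$.

For (b), put $x=k/\varepsilon^2$ and take $\Lambda=\lceil\frac12\log x\rceil$ and $\theta=\kappa\Lambda/x$. Then $\Lambda^7e^\Lambda\theta\lesssim\Lambda^8/\sqrt x\lesssim1$. So the list contains a mixture with $H^2\lesssim k\theta/\Lambda=\kappa\varepsilon^2$.

In both cases the conditions of Proposition 5 hold, $\theta\le\varepsilon$, and $n=O(d_*/\theta^2)$ is the claimed sample size.

Now let $\sigma$ be unknown. Among $k+1$ extra samples, two come from the same component. With probability $0.99$, their distance lies in $[\sigma/100,\,100\sigma\sqrt d]$. Geometric grids around all the pairwise distances therefore give $\mathrm{poly}(n)$ values, one of which, $\sigma'$, satisfies $|\sigma'/\sigma-1|\le\kappa/\sqrt{nd}$.

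Let $P'$ be $P$ with $\sigma$ replaced by $\sigma'$. By convexity, $\mathrm{KL}(P\|P')\lesssim\kappa^2/n$. So $P$ and $P'$ are within $O(\kappa\varepsilon)$ in both distances. By Pinsker's inequality, the laws of $5n$ samples from $P$ and from $P'$ are within $0.01$ in total variation. Run the algorithm at each scale in the grid and merge the lists. With probability $0.88$, the merged list contains a mixture within $O(\sqrt\kappa\,\varepsilon)$ of $P$.

Apply Fact 3 to this list with fresh samples. By (3), it needs
$$O\big(\varepsilon^{-2}(k^2\log(k/\varepsilon)+\log d_*)\big)$$
samples. By the definition of $d_*$, this is within both claimed bounds. For small $\kappa$, the selected mixture is within $\varepsilon$ of $P$, with probability greater than $2/3$. ∎

## 6. The lower bound

### Proof of Theorem 2

We hide the unknown spike among others that we plant ourselves. A learner must find a constant fraction of the spikes, and by symmetry it often finds the unknown one. We then test on held-out samples, a standard device in reductions from detection to estimation.

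Let $m=\lfloor(k-1)/2\rfloor\ge k/4$. Set
$$(\alpha,M)=(20\varepsilon,\ 20)\ \text{ for TV},\qquad(\alpha,M)=(100\varepsilon^2,\ 16/\alpha)\ \text{ for }H.$$
Define $r>6$ by $e^{r^2/2-3r}=2mM$. Then $r^2\asymp\log k$ in the first case, and $r^2\asymp\log(k/\varepsilon)$ in the second. Put
$$b=\alpha/m,\qquad a=\frac b{1-(m-1)b}\le2b.$$

**The test.** Take an instance of the spike problem with parameters $a,r$, and call its hidden direction $v_1$. Draw independent uniform unit vectors $v_2,\dots,v_m$. Independently, with probability $(m-1)b$, replace each input sample by a draw from $Q_{v_j}$, where $j$ is uniform in $\{2,\dots,m\}$. Run the learner on $N$ such samples to obtain a density $\hat p$. Put
$$S=\{\hat p>\phi\}\ \text{ for TV},\qquad S=\{\hat p>4\phi\}\ \text{ for }H.$$
Take $\lceil C/a^2\rceil$ fresh, unmodified input samples, and simulate as many samples from $\Phi$. Accept if the frequency of $S$ in the first set exceeds that in the second by more than $a/4$.

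**Under the null**, the test accepts with probability at most $0.01$, by Hoeffding's inequality.

**Under the alternative**, the learner sees independent samples from
$$P=(1-\alpha)\Phi+\alpha\bar Q\in\mathcal G(k,d),\qquad\bar Q=\frac1m\sum_{j=1}^mQ_{v_j}.$$
Let $E=\{x:\max_j|\langle v_j,x\rangle|\ge r-3\}$. Then $\bar Q(E)\ge0.99$. On $E$, the density of $\bar Q$ satisfies
$$\bar q\ge\frac{e^{r^2/2-3r}}{2m}\,\phi=M\phi.$$
We claim that whenever the learner succeeds,
$$\bar Q(S)-\Phi(S)\ge0.7.\tag{13}$$

For TV, we have $\Phi(E)\le1/20$, so $\mathrm{TV}(P,\Phi)\ge0.9\alpha$. Since $\hat P(S)-\Phi(S)=\mathrm{TV}(\hat P,\Phi)$,
$$\alpha\big(\bar Q(S)-\Phi(S)\big)=P(S)-\Phi(S)\ge\mathrm{TV}(P,\Phi)-2\varepsilon\ge0.8\alpha.$$

For $H$, Markov's inequality gives $\Phi(S)\le1/4$. On $E\setminus S$ we have $\hat p\le4\phi\le p/4$, and so $(\sqrt p-\sqrt{\hat p})^2\ge p/4\ge\alpha\bar q/4$. Thus $\bar Q(E\setminus S)\le4\varepsilon^2/\alpha=0.04$, and $\bar Q(S)\ge0.95$. This proves (13).

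By (13), at least $2/5$ of the indices $j$ satisfy $Q_{v_j}(S)-\Phi(S)\ge1/2$. The joint law of $(v_1,\dots,v_m,\hat p)$ is invariant under permutations of the $v_j$. So $j=1$ is such an index with probability at least $\frac23\cdot\frac25=\frac4{15}$.

In that case the input distribution gives $S$ mass at least $\Phi(S)+a/2$, and the test accepts with probability at least $0.99$. Its advantage therefore exceeds $1/5$.

The test runs in polynomial time. So for all large $d$, Hypothesis S forces
$$N+\lceil C/a^2\rceil>\frac{\lambda_0d}{a^2r^4}.$$
Since $a\lesssim\alpha/k$ and $a,r$ do not depend on $d$, we get $N\ge c\lambda_0k^2d/(\alpha^2r^4)$ for all large $d$. Substituting $\alpha$ and $r$ gives both bounds. ∎

### Unconditional evidence for Hypothesis S

The following calculation uses the low-degree method [8], with degree counted by samples as in [16]. Subscripts $0$ and $1$ denote the null and the alternative.

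**Proposition 7.** *If $\lambda\le1/4$, then every polynomial $f$ of degree at most $3d/r^4$ in the $n$ samples satisfies*
$$|\mathbb E_1f-\mathbb E_0f|\le\sqrt{6\lambda\operatorname{Var}_0f}.$$

*Proof.* Let $L=\lfloor3d/r^4\rfloor$. Given $v$, the likelihood ratio is $\prod_i(1+g_v(X_i))$, where
$$g_v(x)=a\big(e^{-r^2/2}\cosh(r\langle v,x\rangle)-1\big).$$
We have $\mathbb E_0g_v=0$ and $\mathbb E_0g_vg_{v'}=a^2(\cosh(r^2\langle v,v'\rangle)-1)$.

Each monomial of $f$ involves at most $L$ samples. Hence $\mathbb E_1f-\mathbb E_0f=\operatorname{Cov}_0(f,G)$, where
$$G=\mathbb E_v\sum_{1\le|I|\le L}\ \prod_{i\in I}g_v(X_i).$$
With $v,v'$ independent, orthogonality of the terms gives
$$\mathbb E_0G^2=\sum_{t=1}^L\binom nta^{2t}\,\mathbb E\big(\cosh(r^2\langle v,v'\rangle)-1\big)^t.$$

Now $\cosh y-1\le\frac12y^2e^{y^2/12}$, and the even moments of $\langle v,v'\rangle$ are at most those of $N(0,1/d)$. So the $t$-th term is at most
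$$\frac{(\lambda/2)^t\,(2t-1)!!}{t!}\Big(1-\frac{tr^4}{6d}\Big)^{-t-1/2}\le\sqrt2\,(2\lambda)^t.$$
The sum is at most $6\lambda$. Cauchy–Schwarz finishes the proof. ∎

## 7. Scope

Theorem 1 and Proposition 7 are unconditional. Theorem 2 assumes Hypothesis S, and it does not cover learners that output only a sampler. The upper and lower bounds match when $d$ is large in terms of $k$ and $\varepsilon$. I do not treat unequal variances, and I do not know whether these sample sizes can be attained in time that is also polynomial in $k$.
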